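\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathbb H^n}
\newcommand{\divo}{\operatorname{div}_H}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,dx}

\begin{document}

\title[Very degenerate problems in the Heisenberg group]
{Gradient continuity for very degenerate variational problems in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider scalar variational integrals of $p$-growth, $1<p<\infty$, in the Heisenberg group whose integrand vanishes on a whole convex set, as in congested optimal transport. We prove that minimizers are locally Lipschitz and that their horizontal gradient is continuous away from that set. In particular, the optimal flux is continuous.
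\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the gradient regularity of minimizers of very degenerate variational integrals in the Heisenberg group $\Hn$, $n\ge1$. For a function $u$ on a domain $\Omega\subset\Hn$, we write $Xu=(X_1u,\dots,X_{2n}u)$ for its horizontal gradient and $Tu$ for its vertical derivative. We consider the functional
\begin{equation}\label{functional}
\int_\Omega \big(f(Xu)+gu\big)\dx .
\end{equation}
Here $g$ belongs to the Lorentz space $L^{Q,1}(\Omega)$, $Q=2n+2$, and $f:\R^{2n}\to[0,\infty)$ is convex and of class $C^1$. The degeneracy set
\[K=\{\xi\in\R^{2n}: f(\xi)=0\}\]
is compact and contains the origin. It may have interior points. Outside $K$ we assume that $f$ is of class $C^2$ and that, for a constant $L\ge1$,
\begin{equation}\label{structure}
\begin{aligned}
\langle D^2f(\xi)y,y\rangle&\ge \frac1L\,\frac{|Df(\xi)|}{|\xi|}\,|y|^2&&\text{for all }y\in\R^{2n},\\
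\langle D^2f(\xi)y,y\rangle&\le L\,\frac{|Df(\xi)|}{|\xi|}\,|y|^2&&\text{for all }y\perp Df(\xi).
\end{aligned}
\end{equation}
The second line only restricts the curvature of the level sets of $f$. No upper bound is imposed in the direction of $Df$, so the ellipticity ratio may blow up at any rate near $K$. At infinity we assume that
\begin{equation}\label{growth}
\lim_{|\xi|\to\infty}|\xi|^{2-p}\,|D^2f(\xi)-D^2f_\infty(\xi)|=0,
\end{equation}
where $1<p<\infty$, and $f_\infty\in C^2(\R^{2n}\setminus\{0\})$ is positively $p$-homogeneous with positive definite Hessian. The local minimizers of \eqref{functional} are the weak solutions of
\begin{equation}\label{equation}
\divo\big(Df(Xu)\big)=g .
\end{equation}

The model integrand is $f(\xi)=\frac1p(|\xi|-1)_+^p$. For $|\xi|>1$ its Hessian has the radial eigenvalue $(p-1)(|\xi|-1)^{p-2}$ and the tangential eigenvalue $(|\xi|-1)^{p-1}/|\xi|$. Hence \eqref{structure} and \eqref{growth} hold for every $1<p<\infty$. The equation reads
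\begin{equation}\label{model}
\divo\Big((|Xu|-1)_+^{p-1}\frac{Xu}{|Xu|}\Big)=g .
\end{equation}
This is the equation of congested optimal transport. The vector field in brackets is the optimal flux: it minimizes $\int(|\sigma|+|\sigma|^{p'}/p')\dx$ under the constraint $\divo\sigma=g$. In $\Hn$ the congested transport problem was introduced by Circelli and Citti \cite{CC}, and its duality theory is due to Circelli and Clop \cite{CCl}. Other admissible integrands are $(H(\xi)-1)_+^p$, where $H$ is the gauge of a smooth convex body of positive curvature, and the infinitely degenerate integrand $\int_0^{|\xi|}s^{p-1}e^{-1/s}\,ds$, for which $K=\{0\}$.

Gradient regularity in $\Hn$ is well understood for integrands that satisfy $Df(0)=0$ and
\begin{equation}\label{uniform}
L^{-1}(\delta+|\xi|^2)^{\frac{p-2}2}I\le D^2f(\xi)\le L(\delta+|\xi|^2)^{\frac{p-2}2}I\qquad\text{for }\xi\ne0,
\end{equation}
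with $\delta\ge0$. The case $p=2$ is due to Capogna \cite{Ca}. In the following theorem, the Lipschitz bound and the case $p\ge2$ are due to Zhong \cite{Zh}. The H\"older estimate for the full range of $p$ is due to Mukherjee and Zhong \cite{MZ}.

\begin{theorem}[\cite{Zh,MZ}]\label{thm:known}
Let $1<p<\infty$, and let $f\in C^1(\R^{2n})\cap C^2(\R^{2n}\setminus\{0\})$ satisfy $Df(0)=0$ and \eqref{uniform}. If $u\in HW^{1,p}(B_R)$ is a weak solution of \eqref{equation} with $g=0$, then for $0<r\le R/2$
\[
\sup_{B_{R/2}}|Xu|+\Big(\frac Rr\Big)^{\alpha}\osc_{B_r}Xu\le c\Big(\fint_{B_R}(\delta+|Xu|^2)^{\frac p2}\dx\Big)^{\frac1p},
\]
where $c,\alpha>0$ depend only on $n,p,L$.
\end{theorem}

A singularity of $D^2f$ at the origin is harmless here, since mollifying $f$ reduces the statement to the smooth case with $\delta>0$. For earlier work we refer to the survey \cite{CCZ}. There are extensions to Orlicz growth \cite{Mu}, to vector fields of step two \cite{CM} and to non-homogeneous equations \cite{MSi,MaS}. All of them require a bounded ellipticity ratio. Circelli, Citti and Clop \cite{CCC} proved Lipschitz continuity, for $p\ge2$, for an orthotropic integrand that is homogeneous and strictly convex.

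These results do not apply to \eqref{model}. To our knowledge, neither the boundedness of $Xu$ nor the continuity of the flux was known for this equation, for any $n$ or $p$. Our main result gives both.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$, let $f$ satisfy \eqref{structure} and \eqref{growth}, and let $g\in L^{Q,1}(\Omega)$. Let $u\in HW^{1,p}(\Omega)$ be a weak solution of \eqref{equation}. Then for every ball $B_{2r}\subset\Omega$
\begin{equation}\label{lip}
\sup_{B_r}|Xu|\le c\Big(1+\Big(\fint_{B_{2r}}|Xu|^p\dx\Big)^{\frac1p}+\|g\|_{L^{Q,1}(B_{2r})}^{\frac1{p-1}}\Big),
\end{equation}
where $c=c(n,f)$. Moreover, $\Phi(Xu)$ has a continuous representative in $\Omega$ for every continuous function $\Phi:\R^{2n}\to\R$ that vanishes on $K$. Its modulus of continuity in $B_r$ depends only on $n$, $f$, $\Phi$, $r$, $\|Xu\|_{L^p(B_{2r})}$ and the decreasing rearrangement of $g$. In particular, the flux $Df(Xu)$ is continuous.
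\end{theorem}

Every function with $Xu\in K$ solves the homogeneous equation. So if $K$ has interior points, $Xu$ itself need not be continuous. The space $L^{Q,1}$ cannot be replaced by $L^Q$ even for the sub-Laplacian. This is shown near the origin by $x_1\log|\log\|x\||$, where $\|x\|$ is the Kor\'anyi gauge. We deduce the continuity statement from the following Liouville theorem.

\begin{theorem}\label{thm:liouville}
Let $f$ satisfy \eqref{structure} and \eqref{growth}. Let $U$ be a weak solution of \eqref{equation} in $\Hn$ with $g=0$ and $XU\in L^\infty(\Hn;\R^{2n})$. Then either $XU\in K$ almost everywhere, or $XU$ is constant.
\end{theorem}

In Euclidean spaces, Lipschitz estimates for the analogue of \eqref{model} are found in \cite{BCS}. The continuity of $\Phi(Du)$ was proved by Santambrogio and Vespri \cite{SV} in the plane and by Colombo and Figalli \cite{CF} in all dimensions; see also \cite{BDGP,St}. There a truncated derivative $(\partial_eu-\kappa)_+$ is a subsolution of a uniformly elliptic equation, and the behaviour of $f$ near $K$ plays no role. In particular, \cite{CF} needs no condition like \eqref{structure} near $K$. We do not know whether that condition can be dropped in $\Hn$.

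The Euclidean argument breaks down in $\Hn$ because the equation for $X_lu$ contains $Tu$ as a source. In turn, $Tu$ solves a linear equation whose coefficients involve all values of $Xu$, including those near $K$. The estimates for $Tu$ in \cite{Zh,MZ} deteriorate with the ellipticity ratio. The heart of this paper is the following estimate, which does not depend on that ratio. The summand $h_2$ serves as a regularization.

\begin{lemma}\label{lemma:main}
Let $f=h_1+h_2$, where $h_1,h_2\in C^\infty(\R^{2n})$ are convex and $Dh_1(0)=Dh_2(0)=0$. Suppose that each $h_i$ satisfies \eqref{structure} wherever $Dh_i\ne0$, and that for $h_2$ the upper bound holds for all $y\in\R^{2n}$. Put
\[a(\xi)=\frac{|Dh_1(\xi)|+|Dh_2(\xi)|}{|\xi|}\quad\text{for }\xi\neq0,\qquad a(0)=0.\]
Let $u\in C^\infty(B_{2r})$ solve \eqref{equation} with $g=0$, and let $|Xu|\le M$. Then for every even integer $\beta\ge0$
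\[
\int_{B_r}a(Xu)\,|Tu|^\beta|XXu|^2\dx\le c\,\frac{M^\beta}{r^{\beta+2}}\int_{B_{2r}}a(Xu)\,|Xu|^2\dx,
\]
where $c=c(n,L,\beta)$.
\end{lemma}

The scheme of coupling Caccioppoli inequalities for $Xu$ and $Tu$, weighted by powers of $Tu$, is Zhong's \cite{Zh}. The new point is the treatment of the cut-off term in the inequality for $Tu$. We do not estimate it by the Cauchy--Schwarz inequality. Instead we integrate by parts twice, writing $T$ as the commutator of the derivatives along the flux and along its symplectic rotation. The uncontrolled eigenvalue of $D^2f$ then occurs in only two products. One is bounded by the two energies, and the other by the equation itself.

Lemma \ref{lemma:main} is proved in Section \ref{sec:main}. Theorems \ref{thm:main} and \ref{thm:liouville} are proved in Section \ref{sec:continuity}. There we truncate a horizontal derivative so as to work only where the equation is uniformly elliptic, as in \cite{SV,CF} and, in $\Hn$, in \cite{MZ}. The bound \eqref{lip} comes from Theorem \ref{thm:known} by a rescaling argument of the type introduced by Chipot and Evans \cite{CE}. The Appendix contains the proof of an auxiliary $\eps$-regularity lemma.

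\section{Preliminaries}

We collect here the notation and the results that we quote. The letter $c$ stands for positive constants whose value may change at each occurrence. Repeated indices are summed from $1$ to $2n$.

\subsection{Heisenberg group $\Hn$}
Let $J=\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$ be the standard symplectic $2n\times2n$ matrix. The group $\Hn$ is $\R^{2n}\times\R$ with the product
\[(x',t)(y',s)=\big(x'+y',\,t+s+\tfrac12\langle x',Jy'\rangle\big).\]
The left invariant vector fields $X_i=\partial_{x_i}-\frac12(Jx')_i\,\partial_t$ and $T=\partial_t$ satisfy
\begin{equation}\label{commutator}
[X_i,X_l]=J_{il}T,\qquad [X_i,T]=0 .
\end{equation}
We put $\divo Y=X_iY_i$. Balls $B_r$ refer to the Carnot--Carath\'eodory distance $d$, and $|B_r|=|B_1|r^Q$. The space $HW^{1,p}$ consists of the functions $u\in L^p$ with $Xu\in L^p$, and $HW_0^{1,p}$ is the closure of $C_0^\infty$ in it. Functions with bounded horizontal gradient are locally Lipschitz with respect to $d$.

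We use the Sobolev inequality for $HW^{1,s}_0(B_r)$, $1\le s<Q$, whose exponent is $Qs/(Q-s)$. We also use the local compactness of the embedding $HW^{1,s}\subset L^s$, and the pointwise Poincar\'e inequality \cite{LW}
\begin{equation}\label{representation}
\Big|v(x)-\fint_{B_1}v\Big|\le c\int_{B_1}\frac{|Xv(y)|}{d(x,y)^{Q-1}}\,dy\qquad\text{for a.e. }x\in B_1 .
\end{equation}

If $g^*$ is the decreasing rearrangement of $|g|$ on $\Omega$, then $\|g\|_{L^{Q,1}(\Omega)}=\int_0^\infty s^{1/Q-1}g^*(s)\,ds$. A function $u\in HW^{1,p}_{\rm loc}(\Omega)$ is a weak solution of \eqref{equation} if
\[\int_\Omega\big(\langle Df(Xu),X\varphi\rangle+g\varphi\big)\dx=0\qquad\text{for all }\varphi\in C_0^\infty(\Omega).\]
The equation is invariant under left translations. Write $r\cdot x=(rx',r^2t)$. If $u$ is a solution with data $f,g$ and $r,M>0$, then $\tilde u$ is a solution with data $\tilde f,\tilde g$, where
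\begin{equation}\label{scaling}
\tilde u(x)=\frac{u(r\cdot x)}{rM},\qquad \tilde f(\xi)=\frac{f(M\xi)}{M^p},\qquad \tilde g(x)=\frac{r\,g(r\cdot x)}{M^{p-1}} .
\end{equation}
Note that $\|\tilde g\|_{L^{Q,1}}=M^{1-p}\|g\|_{L^{Q,1}}$.

\subsection{Known results on sub-elliptic equations}
If \eqref{uniform} holds with $\delta>0$, then by Theorem \ref{thm:known} the equation is locally uniformly elliptic. Capogna's regularity theorem \cite{Ca} (see also \cite{CCZ}) therefore gives the following.

\begin{lemma}\label{lem:smooth}
Let $f\in C^\infty(\R^{2n})$ satisfy $Df(0)=0$ and \eqref{uniform} with $\delta>0$. Then the weak solutions of \eqref{equation} with $g=0$ are of class $C^\infty$.
\end{lemma}

We also need De Giorgi's oscillation lemma, for which we refer to \cite[Lemma 4.2]{Zh}.

\begin{lemma}\label{lem:DG}
Let $v\in HW^{1,2}(B_{4r})$ satisfy $0\le v\le\mu$ and
\[\int\eta^2|X(v-\kappa)_+|^2\dx\le c_*\int(v-\kappa)_+^2|X\eta|^2\dx\]
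for all $\kappa\ge0$ and all non-negative $\eta\in C_0^\infty(B_{4r})$. If $|\{v=0\}\cap B_{2r}|\ge\vartheta|B_{2r}|$ with $\vartheta>0$, then $v\le(1-\lambda)\mu$ a.e.\ in $B_r$, where $\lambda=\lambda(n,c_*,\vartheta)>0$.
\end{lemma}

\section{Proof of the main lemma, Lemma \ref{lemma:main}}\label{sec:main}

In this section $f=h_1+h_2$ and $u$ are as in Lemma \ref{lemma:main}, and constants depend only on $n,L,\beta$. The hypotheses and the conclusion are invariant under \eqref{scaling}, so we assume that $r=M=1$. We write
\[z=Xu,\qquad w=Tu,\qquad \sigma=Df(z),\qquad A=D^2f(z),\qquad a=a(z).\]
By \eqref{commutator} and the chain rule,
\begin{equation}\label{identities}
X_iz_l=X_lz_i+J_{il}w,\qquad Tz=Xw,\qquad X_l\sigma=AX_lz,\qquad T\sigma=AXw .
\end{equation}
Differentiating $\divo\sigma=0$ gives
\begin{equation}\label{differentiated}
\divo(T\sigma)=0,\qquad \divo(X_l\sigma)=J_{il}T\sigma_i .
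\end{equation}
The energy densities of these two equations are
\[F=\langle AXw,Xw\rangle,\qquad E=\langle AX_lz,X_lz\rangle .\]
We have $A\ge L^{-1}aI$ and $w=X_1z_{n+1}-X_{n+1}z_1$. With $\sigma^i=Dh_i(z)$, it follows that
\begin{equation}\label{basic}
a\big(|Xz|^2+w^2\big)\le cE,\qquad a|Xw|^2\le cF,\qquad |\sigma|\le|\sigma^1|+|\sigma^2|=a|z| .
\end{equation}
Put $m=|\sigma^1|$, and on the open set $\{m>0\}$ put $\nu=\sigma^1/m$. For a vector $y$ we write $\partial_y=y_lX_l$.

Two auxiliary lemmas precede the proof. The first one identifies the derivatives of $\sigma$ that can be controlled without an upper bound for $A$.

\begin{lemma}\label{lem:pointwise}
We have $|X\sigma^2|\le c\sqrt{aE}$ almost everywhere. Almost everywhere on $\{m>0\}$ we have
\begin{equation}\label{pointwise}
m|X\nu|+|\partial_\nu m|\le c\sqrt{aE},\qquad |Xm|\,|\partial_\nu w|\le c\sqrt{EF}.
\end{equation}
\end{lemma}

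\begin{proof}
Where $\sigma^2\ne0$ we have $|X\sigma^2|\le La|Xz|$, and $X\sigma^2=0$ a.e.\ elsewhere. Thus the first claim follows from \eqref{basic}.

Let $A^1=D^2h_1(z)$, so that $0\le A^1\le A$. On $\{m>0\}$,
\[A^1X_lz=X_l\sigma^1=(X_lm)\nu+mX_l\nu,\qquad X_l\nu\perp\nu .\]
For a unit vector $\tau\perp\nu$, the Cauchy--Schwarz inequality for $A^1$ and \eqref{structure} give
\[m\langle X_l\nu,\tau\rangle=\langle A^1X_lz,\tau\rangle\le\sqrt E\,\sqrt{La}.\]
This bounds $m|X\nu|$. The equation $\divo\sigma=0$ says that
\[\partial_\nu m=-m\divo\nu-\divo\sigma^2,\]
and the bound for $\partial_\nu m$ follows.

Now let $b=\langle A^1\nu,\nu\rangle$. Since $X_lm=\langle A^1X_lz,\nu\rangle$, we have $|Xm|^2\le bE$. Write $(\partial_\nu w)\nu=Xw-\tau$, where $\tau\perp\nu$ and $|\tau|\le|Xw|$. Then
\[b\,(\partial_\nu w)^2\le2\langle A^1Xw,Xw\rangle+2\langle A^1\tau,\tau\rangle\le2F+2La|Xw|^2\le cF .\]
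Hence $|Xm|^2(\partial_\nu w)^2\le cEF$.
\end{proof}

The second lemma trades one vertical derivative of $w$ for one horizontal derivative.

\begin{lemma}\label{lem:key}
For all $Y\in C_0^\infty(B_2;\R^{2n})$ and $\psi\in C^\infty(\R)$,
\[
\Big|\int\langle\sigma,Y\rangle\,T\big(\psi(w)\big)\dx\Big|\le c\int|\psi'(w)|\sqrt F\,\Big(|Y|\sqrt E+\sqrt a\,|z|\,|XY|\Big)\dx .
\]
\end{lemma}

\begin{proof}
For the contribution of $\sigma^2$, we write $T=X_1X_{n+1}-X_{n+1}X_1$ and integrate by parts. This gives the bound
\[c\int|X\langle\sigma^2,Y\rangle|\,|\psi'(w)|\,|Xw|\dx,\]
which is of the required form by Lemma \ref{lem:pointwise} and \eqref{basic}.

For the contribution of $\sigma^1$, we put $\theta=J\nu$ and
\[S_{kl}=m\langle\nu,Y\rangle(\theta_k\nu_l-\nu_k\theta_l)\ \text{ on }\{m>0\},\qquad S_{kl}=0\ \text{ on }\{m=0\}.\]
As a function of $\sigma^1$, this expression is positively homogeneous of degree one and smooth away from zero. So $S_{kl}$ is a compactly supported Lipschitz function, and its derivatives vanish a.e.\ on $\{m=0\}$. By \eqref{commutator},
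\[(\theta_k\nu_l-\nu_k\theta_l)X_kX_l=\theta_k\nu_lJ_{kl}T=\langle\theta,J\nu\rangle T=T .\]
Therefore
\[\int\langle\sigma^1,Y\rangle T\big(\psi(w)\big)\dx=\int S_{kl}X_kX_l\big(\psi(w)\big)\dx=-\int\psi'(w)\,X_kS_{kl}\,X_lw\dx .\]
On $\{m>0\}$ we have
\[X_kS_{kl}\,X_lw=\langle\nu,Y\rangle\big(\partial_\theta m\,\partial_\nu w-\partial_\nu m\,\partial_\theta w\big)+\mathcal R,\]
where $|\mathcal R|\le c\,m\big(|X\nu||Y|+|XY|\big)|Xw|$. The product $\partial_\theta m\,\partial_\nu w$ is bounded by the second inequality in \eqref{pointwise}. The remaining terms are bounded by the first inequality in \eqref{pointwise}, together with $m\le a|z|$ and $\sqrt a\,|Xw|\le c\sqrt F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:main}]
Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ in $B_1$. For even $\beta\ge0$ put
\[
I_\beta=\int\eta^{\beta+4}w^\beta E\dx,\qquad V_\beta=\int\eta^{\beta+6}w^\beta F\dx,\qquad N_\beta=\int\eta^{\beta+2}w^\beta a|z|^2\dx,
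\]
and let $I_{-2}=V_{-2}=0$.

We first estimate $V_\beta$. Let $\zeta=\eta^{\beta+6}$. We test the first equation in \eqref{differentiated} with $\zeta w^{\beta+1}$ and then integrate by parts with respect to $T$:
\[
(\beta+1)V_\beta=-\int w^{\beta+1}\langle T\sigma,X\zeta\rangle\dx
=\int w^{\beta+1}\langle\sigma,XT\zeta\rangle\dx+\int\langle\sigma,X\zeta\rangle T(w^{\beta+1})\dx .
\]
Here $|X\zeta|\le c\eta^{\beta+5}$ and $|XX\zeta|+|XT\zeta|\le c\eta^{\beta+4}$. By \eqref{basic}, the first integral on the right is at most $c\sqrt{I_\beta N_\beta}$. By Lemma \ref{lem:key} with $Y=X\zeta$, the second is at most $c\sqrt{V_\beta}\,(\sqrt{I_\beta}+\sqrt{N_\beta})$. Hence
\begin{equation}\label{vertical}
V_\beta\le c\,(I_\beta+N_\beta).
\end{equation}

Next we estimate $I_\beta$. From \eqref{identities}, \eqref{differentiated} and the antisymmetry of $J$ we get
\begin{align*}
\divo(z_lX_l\sigma)&=E+wJ_{il}X_l\sigma_i+\langle Jz,T\sigma\rangle,\\
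\divo(wJ\sigma)&=\langle J\sigma,Xw\rangle-wJ_{il}X_l\sigma_i .
\end{align*}
We add these identities, multiply by $\varphi=\zeta w^\beta$, where now $\zeta=\eta^{\beta+4}$, and integrate. This gives $I_\beta=H_1+H_2+H_3$, with
\begin{gather*}
H_1=-\int z_l\langle X_l\sigma,X\varphi\rangle\dx,\qquad
H_2=-\int\langle J\sigma,\,wX\varphi+\varphi Xw\rangle\dx,\\
H_3=-\int\varphi\,\langle Jz,T\sigma\rangle\dx .
\end{gather*}
We treat these terms in order, using \eqref{basic}, $|z|\le1$ and H\"older's inequality. Terms that contain $w^{\beta-1}$ are absent when $\beta=0$.

In $H_1$ we integrate by parts in the term that contains $X\zeta$:
\[
H_1=-\beta\int\zeta w^{\beta-1}z_l\langle AX_lz,Xw\rangle\dx+\int\big\langle\sigma,X_l(w^\beta z_lX\zeta)\big\rangle\dx .
\]
Since $|z_l\langle AX_lz,Xw\rangle|\le\sqrt{EF}$, we obtain
\begin{align*}
|H_1|&\le c\int\eta^{\beta+4}|w|^{\beta-1}\sqrt{EF}\dx
+c\int\eta^{\beta+3}\sqrt a\,|z|\big(|w|^{\beta-1}\sqrt F+w^\beta\sqrt E\big)\dx+cN_\beta\\
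&\le c\Big(\sqrt{V_\beta I_{\beta-2}}+\sqrt{V_{\beta-2}N_\beta}+\sqrt{I_\beta N_\beta}+N_\beta\Big).
\end{align*}

In $H_2$ we have $wX\varphi+\varphi Xw=(\beta+1)\zeta w^\beta Xw+w^{\beta+1}X\zeta$. Hence
\[|H_2|\le c\Big(\sqrt{V_\beta N_\beta}+\sqrt{I_\beta N_\beta}\Big).\]

In $H_3$ we integrate by parts with respect to $T$:
\[
H_3=\int\varphi\langle\sigma,JXw\rangle\dx+\int w^\beta\,T\zeta\,\langle\sigma,Jz\rangle\dx+\int\langle\sigma,\zeta Jz\rangle\,T(w^\beta)\dx .
\]
To the last integral we apply Lemma \ref{lem:key} with $Y=\zeta Jz$. For this choice,
\[|Y|\sqrt E+\sqrt a\,|z|\,|XY|\le c\,\eta^{\beta+4}\sqrt E+c\,\eta^{\beta+3}\sqrt a\,|z| .\]
It follows that
\[|H_3|\le c\Big(\sqrt{V_\beta N_\beta}+N_\beta+\sqrt{V_\beta I_{\beta-2}}+\sqrt{V_{\beta-2}N_\beta}\Big).\]

By Young's inequality, the three estimates give, for every $\eps>0$,
\[I_\beta\le\eps(I_\beta+V_\beta)+c(\eps)\big(N_\beta+I_{\beta-2}+V_{\beta-2}\big).\]
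We combine this with \eqref{vertical} and choose $\eps$ small. The result is
\[I_\beta+V_\beta\le c\big(N_\beta+I_{\beta-2}+V_{\beta-2}\big).\]
For $\beta\ge2$ we have $N_\beta\le cI_{\beta-2}$, because $aw^2\le cE$. By induction, $I_\beta+V_\beta\le cN_0$ for every even $\beta\ge0$. Since $a|Xz|^2\le cE$, this proves the lemma.
\end{proof}

\section{Boundedness and continuity of the horizontal gradient}\label{sec:continuity}

We prove the bound \eqref{lip} in subsection \ref{sub:lip}, Theorem \ref{thm:liouville} in subsection \ref{sub:liouville}, and the rest of Theorem \ref{thm:main} in subsection \ref{sub:cont}. All three arguments use the following $\eps$-regularity lemma, which is proved in the Appendix. For a number or a vector $y$ we put
\[W(y)=|y|^2(1+|y|)^{p-2}.\]
This function is convex for all $p>1$.

\begin{lemma}\label{lem:flat}
Let $\Lambda\ge1$, let $|\xi_0|\le\Lambda$, and let $f\in C^1(\R^{2n})$ be convex with
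\[\Lambda^{-1}|\xi|^p-\Lambda\le f(\xi)\le\Lambda(1+|\xi|^p).\]
Suppose that on $\{|\xi-\xi_0|\le3/\Lambda\}$ the Hessian $D^2f$ exists, has a modulus of continuity $\omega$, and satisfies $\Lambda^{-1}I\le D^2f\le\Lambda I$. Then there are $\eps_0,c_0>0$, depending only on $n,p,\Lambda,\omega$, with the following property. If $u\in HW^{1,p}(B_r)$ is a weak solution of \eqref{equation} and
\[\mathcal E:=\Big(\fint_{B_r}W(Xu-\xi_0)\dx\Big)^{\frac12}+\|g\|_{L^{Q,1}(B_r)}\le\eps_0,\]
then $|Xu(x)-\xi_0|\le c_0\mathcal E$ at every Lebesgue point $x\in B_{r/2}$ of $Xu$.
\end{lemma}

If $f$ satisfies \eqref{structure} and \eqref{growth}, the lemma applies with the same constants to all $\xi_0$ in a compact subset of $\R^{2n}\setminus K$.

\subsection{Proof of Theorem \ref{thm:main}: the Lipschitz estimate}\label{sub:lip}
We shall need \eqref{lip} also for a sequence of approximating integrands, so we prove it for families.

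\begin{lemma}\label{lem:lip}
Let $\mathcal F$ be a locally uniformly bounded family of convex $C^1$ functions on $\R^{2n}$. Suppose that they are of class $C^2$ outside a common ball and satisfy \eqref{growth} uniformly, with the same $f_\infty$. Then \eqref{lip} holds for all weak solutions of \eqref{equation} with $f\in\mathcal F$, with $c=c(n,\mathcal F)$.
\end{lemma}

\begin{proof}
Integrating \eqref{growth} along rays, we find that for every $\tau>0$ and all $f\in\mathcal F$
\begin{equation}\label{asymptotic}
|Df(\xi)-Df_\infty(\xi)|\le\tau|\xi|^{p-1}+c(\tau),\qquad |f(\xi)-f_\infty(\xi)|\le\tau|\xi|^p+c(\tau).
\end{equation}
By translation and dilation, it suffices to estimate $|Xu(0)|$ for solutions in $B_1$ such that $0$ is a Lebesgue point of $Xu$. If the estimate fails, there are such solutions $u_k$, with data $f_k\in\mathcal F$ and $g_k$, for which
\[
M_k:=\tfrac12|Xu_k(0)|\ge k\Big(1+\phi_k(1)+\|g_k\|_{L^{Q,1}(B_1)}^{\frac1{p-1}}\Big),\qquad
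\phi_k(r)=\Big(\fint_{B_r}|Xu_k|^p\dx\Big)^{\frac1p}.
\]
Since $\liminf_{r\to0}\phi_k(r)\ge2M_k$, there is a largest $r_k\in(0,1]$ with $\phi_k(r_k)=M_k$. From $M_k\le r_k^{-Q/p}\phi_k(1)$ we see that $r_k\to0$.

Let $v_k,\tilde f_k,\tilde g_k$ be given by \eqref{scaling} with $r=r_k$ and $M=M_k$. We subtract from $v_k$ its mean over $B_1$. Then $|Xv_k(0)|=2$, $\|\tilde g_k\|_{L^{Q,1}}\to0$, and
\begin{equation}\label{averages}
\fint_{B_1}|Xv_k|^p\dx=1,\qquad \fint_{B_R}|Xv_k|^p\dx\le1\quad\text{for }1\le R\le1/r_k .
\end{equation}
A subsequence converges to a function $v$, weakly in $HW^{1,p}_{\rm loc}(\Hn)$ and strongly in $L^p_{\rm loc}$. By \eqref{asymptotic}, $D\tilde f_k(Xv_k)-Df_\infty(Xv_k)\to0$ in $L^{p'}_{\rm loc}$. Testing the equation with $\eta(v_k-v)$, where $0\le\eta\in C_0^\infty(\Hn)$, therefore gives
\[\int\eta\,\langle Df_\infty(Xv_k)-Df_\infty(Xv),Xv_k-Xv\rangle\dx\to0 .\]
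Since $f_\infty$ satisfies \eqref{uniform} with $\delta=0$, it follows that $Xv_k\to Xv$ in $L^p_{\rm loc}$. Hence $\divo Df_\infty(Xv)=0$ in $\Hn$, and $v$ satisfies \eqref{averages} for all $R\ge1$. Letting $R\to\infty$ in Theorem \ref{thm:known}, we find that $Xv$ equals a constant $\xi_0$, with $|\xi_0|=1$.

Near $\xi_0$ we have $D^2\tilde f_k\to D^2f_\infty$ uniformly. Together with \eqref{asymptotic}, this shows that Lemma \ref{lem:flat} applies to $\tilde f_k$ for all large $k$, with the same $\Lambda$ and $\omega$. It gives $Xv_k(0)\to\xi_0$, which contradicts $|Xv_k(0)|=2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:liouville}}\label{sub:liouville}
For the rest of this section $f$ satisfies \eqref{structure} and \eqref{growth}. Put
\[\mathcal B(\xi,\xi')=\langle Df(\xi)-Df(\xi'),\xi-\xi'\rangle\ge0 .\]
Since $D^2f>0$ outside $K$, this continuous function vanishes only if $\xi=\xi'$ or $\xi,\xi'\in K$. Let $\Phi$ be continuous and vanish on $K$. By compactness, for uniformly bounded vector fields $Z_k,Z$ on a ball,
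\begin{equation}\label{measure}
\int\mathcal B(Z_k,Z)\dx\to0\quad\Longrightarrow\quad\Phi(Z_k)\to\Phi(Z)\ \text{ in measure}.
\end{equation}

Let $U$ be as in Theorem \ref{thm:liouville}, and let $\Sigma$ be the essential range of $XU$. It is a compact set. We assume that $\Sigma\not\subset K$ and show that $XU$ is constant. Some closed Euclidean ball contains $K$ but not $\Sigma$. Let $\xi_0$ be a point of $\Sigma$ farthest from its center, and let $e$ be the unit vector that points from the center to $\xi_0$. Then $\xi_0\notin K$ and
\begin{equation}\label{exposed}
\langle e,\xi\rangle<\mu:=\langle e,\xi_0\rangle\qquad\text{for all }\xi\in(K\cup\Sigma)\setminus\{\xi_0\}.
\end{equation}
Fix $\kappa_0$ with $\max_{\xi\in K}\langle e,\xi\rangle<\kappa_0<\mu$.

\medskip
\emph{Step 1. Approximation.}
By mollification and a partition of unity, $f$ can be approximated on $\R^{2n}\setminus K$ by smooth functions, with the $C^2$ error below any given positive continuous function. So for $j\ge1$ there is $\hat f_j\in C^\infty(\R^{2n}\setminus K)$ that satisfies $D\hat f_j\ne0$, condition \eqref{structure} with $2L$ in place of $L$, and
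\[|D^i(\hat f_j-f)(\xi)|\le j^{-1}(1+|\xi|)^{-1},\qquad i=0,1,2 .\]
Let $\chi_j$ be smooth and convex, with $\chi_j=0$ on $(-\infty,2/j]$ and $\chi_j'=1$ on $[3/j,\infty)$. The function $\chi_j(\hat f_j)$ vanishes where $f<1/j$, so it extends smoothly by zero to $K$. Its Hessian is
\[\chi_j'(\hat f_j)\,D^2\hat f_j+\chi_j''(\hat f_j)\,D\hat f_j\otimes D\hat f_j .\]
Hence it is convex, and it satisfies \eqref{structure} with $2L$ wherever its gradient is not zero. With $q=(1+p)/2\in(1,p)$, put
\[f_j(\xi)=\chi_j(\hat f_j(\xi))+j^{-1}(1+|\xi|^2)^{q/2}.\]
We have $0\le\chi_j'\le1$, and $\chi_j'(\hat f_j)=1$ where $f>4/j$. The following properties are then immediate.
\begin{itemize}
\item[(a)] Lemma \ref{lemma:main} applies to $f_j$, with a structure constant independent of $j$.
\item[(b)] The family $\{f_j\}$ satisfies the hypotheses of Lemma \ref{lem:lip}.
\item[(c)] Each $f_j$ satisfies \eqref{uniform} with $\delta=1$ and a constant that depends on $j$.
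\item[(d)] $Df_j\to Df$ locally uniformly in $\R^{2n}$, and $D^2f_j\to D^2f$ locally uniformly in $\R^{2n}\setminus K$.
\end{itemize}

For $R\ge1$, let $u_j$ minimize $\int_{B_{4R}}f_j(Xu)\dx$ in $U+HW^{1,p}_0(B_{4R})$. It is smooth by (c) and Lemma \ref{lem:smooth}. Comparison with $U$ bounds $\fint_{B_{4R}}|Xu_j|^p\dx$ independently of $j$ and $R$. By Lemma \ref{lem:lip}, there is $M$, independent of $j$ and $R$, such that
\[|Xu_j|\le M\qquad\text{in }B_{2R}.\]
Testing the equations for $u_j$ and $U$ with $u_j-U$ gives
\[
\int_{B_{4R}}\langle Df_j(Xu_j)-Df_j(XU),Xu_j-XU\rangle\dx=\int_{B_{4R}}\langle Df(XU)-Df_j(XU),Xu_j-XU\rangle\dx .
\]
The right-hand side tends to zero by (d), and the integrand on the left is non-negative. Using (d) again, we conclude that
\begin{equation}\label{approx}
\int_{B_{2R}}\mathcal B(Xu_j,XU)\dx\to0\qquad\text{as }j\to\infty .
\end{equation}

\medskip
\emph{Step 2. The vertical derivative is small away from $K$.}
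We write $z=Xu_j$, $w=Tu_j$ and $A=D^2f_j(z)$. The compact set
\[\Gamma=\{\xi:|\xi|\le M,\ \langle e,\xi\rangle\ge\kappa_0\}\]
does not meet $K$. Choose $\Psi\in C_0^\infty(\R^{2n}\setminus K)$ with $\Psi=1$ on $\Gamma$. Fix $\rho\ge1$, let $R\ge2\rho$, and put
\[S=\{x\in B_{2\rho}:z(x)\in\operatorname{spt}\Psi\}.\]
Let $j$ be large. By (d), we have $c^{-1}I\le A\le cI$ on $S$. The weight in Lemma \ref{lemma:main} satisfies $a(z)\ge c^{-1}$ on $S$ and $a(z)|z|^2\le c$ on $B_{2R}$. These constants do not depend on $j$, $R$ or $\rho$.

We apply Lemma \ref{lemma:main} twice, first with $r=2\rho$ and $\beta=0$, and then with $r=R$ and $\beta=Q$. This yields
\[\int_S|Xz|^2\dx\le c(\rho),\qquad\int_Sw^Q|Xz|^2\dx\le cR^{-2}.\]
Since $w^2\le2|Xz|^2$, H\"older's inequality gives
\[\int_Sw^2\big(1+|Xz|^2\big)\dx\le c(\rho)R^{-\frac4{Q+2}}.\]
Now we test $\divo(AXw)=0$ with $\eta^2\Psi(z)^2w$, where $\eta\in C_0^\infty(B_{2\rho})$ equals one in $B_\rho$. We get
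\[\int\eta^2\Psi(z)^2|Xw|^2\dx\le c\int_Sw^2\big|X(\eta\Psi(z))\big|^2\dx .\]
Consequently
\begin{equation}\label{small}
\int_{B_\rho\cap\{z\in\Gamma\}}\big(w^2+|Xw|^2\big)\dx\le c(\rho)R^{-\frac4{Q+2}}.
\end{equation}

\medskip
\emph{Step 3. A Caccioppoli inequality without commutator terms.}
By \eqref{identities} and \eqref{differentiated}, the function $y=\langle e,z\rangle$ solves
\[\divo\big(A(Xy-wJe)\big)=\langle Je,AXw\rangle .\]
Let $\kappa\ge\kappa_0$ and $\eta\in C_0^\infty(B_\rho)$, $0\le\eta\le1$. We test this equation with $\eta^2(y-\kappa)_+$. On $\{y>\kappa\}$ we have $z\in\Gamma$, so $A$ is uniformly elliptic there. Young's inequality gives
\[
\int\eta^2|X(y-\kappa)_+|^2\dx\le c_*\int(y-\kappa)_+^2|X\eta|^2\dx+c_*\int_{B_\rho\cap\{z\in\Gamma\}}\big(w^2+|Xw|\big)\dx,
\]
where $c_*$ depends only on $f$ and $\Gamma$. By \eqref{approx} and \eqref{measure}, $(y-\kappa)_+$ converges in $L^2(B_\rho)$, as $j\to\infty$, to
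\[v_\kappa=\big(\langle e,XU\rangle-\kappa\big)_+ .\]
This limit does not depend on $R$. We let first $j\to\infty$ and then $R\to\infty$, using lower semicontinuity and \eqref{small}. Since $\rho$ is arbitrary, we find that $v_\kappa\in HW^{1,2}_{\rm loc}(\Hn)$ and
\begin{equation}\label{DGclass}
\int\eta^2|Xv_\kappa|^2\dx\le c_*\int v_\kappa^2|X\eta|^2\dx
\end{equation}
for all $\kappa\ge\kappa_0$ and all non-negative $\eta\in C_0^\infty(\Hn)$.

\medskip
\emph{Step 4. Conclusion.}
Let $\kappa_0\le\kappa<\mu$. The essential supremum of $v_\kappa$ over $\Hn$ is $\mu-\kappa$. We claim that
\[\frac{|\{v_\kappa=0\}\cap B_r|}{|B_r|}\to0\qquad\text{as }r\to\infty .\]
Otherwise \eqref{DGclass} and Lemma \ref{lem:DG} give $v_\kappa\le(1-\lambda)(\mu-\kappa)$ on arbitrarily large balls, with a fixed $\lambda>0$. This is impossible.

By \eqref{exposed}, the compact sets $\{\xi\in\Sigma:\langle e,\xi\rangle\ge\kappa\}$ shrink to $\{\xi_0\}$ as $\kappa\uparrow\mu$. The claim therefore implies that
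\[\fint_{B_r}W(XU-\xi_0)\dx\to0\qquad\text{as }r\to\infty .\]
Applying Lemma \ref{lem:flat} in $B_r$ and letting $r\to\infty$, we obtain $XU=\xi_0$ almost everywhere. \qed

\subsection{Proof of Theorem \ref{thm:main}: continuity}\label{sub:cont}
We show that a gradient which lies away from $K$ at one point is almost constant on a ball of definite size.

\begin{lemma}\label{lem:persist}
For all $M,\tau>0$ there is $\rho=\rho(n,f,M,\tau)\in(0,1)$ with the following property. Let $u$ be a weak solution of \eqref{equation} in $B_1$, with $|Xu|\le M$ and $\|g\|_{L^{Q,1}(B_1)}\le\rho$. Suppose that $0$ is a Lebesgue point of $Xu$ and that $\dist(Xu(0),K)\ge\tau$. Then $|Xu(x)-Xu(0)|\le\tau$ at every Lebesgue point $x\in B_\rho$.
\end{lemma}

\begin{proof}
Let $\eps_0,c_0$ be the constants of Lemma \ref{lem:flat} for the compact set
\[\Gamma'=\{\xi:|\xi|\le M,\ \dist(\xi,K)\ge\tau/2\}.\]
Fix $\eps>0$ with $2\eps\le\eps_0$, $2c_0\eps\le\tau$ and $\eps^2<W(\tau/2)$. Suppose that $u_k,g_k$ violate the assertion for $\rho=1/k$. Put $\xi_k=Xu_k(0)$. We may assume that $\xi_k\to\xi$.

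Since $0$ is a Lebesgue point, there is a largest $r_k\in(0,1]$ such that
\[\fint_{B_{r_k}}W(Xu_k-\xi_k)\dx\le\eps^2 .\]
For large $k$, Lemma \ref{lem:flat} gives $|Xu_k-\xi_k|\le\tau$ in $B_{r_k/2}$. Hence $r_k<2/k$, and by maximality equality holds above.

The functions $v_k(x)=(u_k(r_k\cdot x)-u_k(0))/r_k$ solve \eqref{equation} in $B_{1/r_k}$, with right-hand sides that tend to zero in $L^{Q,1}$. They satisfy
\begin{equation}\label{blowup}
|Xv_k|\le M,\qquad Xv_k(0)=\xi_k,\qquad\fint_{B_1}W(Xv_k-\xi_k)\dx=\eps^2 .
\end{equation}
Along a subsequence, $v_k\to U$ locally uniformly in $\Hn$ and $Xv_k\to XU$ weakly. Testing with $\eta(v_k-U)$, $\eta\in C_0^\infty(\Hn)$, shows that $\mathcal B(Xv_k,XU)\to0$ in $L^1_{\rm loc}$. By \eqref{measure}, $Df(Xv_k)\to Df(XU)$ locally in measure. So $U$ is an entire solution with $g=0$ and $|XU|\le M$.

By lower semicontinuity,
\[\fint_{B_1}W(XU-\xi)\dx\le\eps^2<W(\tau/2).\]
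Since $\dist(\xi,K)\ge\tau$, this excludes the first alternative of Theorem \ref{thm:liouville}. Thus $XU$ equals a constant $\xi'$, and $\xi'\in\Gamma'$. We apply \eqref{measure} with $\Phi=(\tau/2-|\cdot-\xi'|)_+$ and find that $Xv_k\to\xi'$ in measure in $B_1$. Now \eqref{blowup} gives $W(\xi'-\xi)=\eps^2$, so $\xi'\ne\xi$. On the other hand, Lemma \ref{lem:flat} with $\xi_0=\xi'$ gives $\xi_k=Xv_k(0)\to\xi'$. This is a contradiction.
\end{proof}

We can now finish the proof of Theorem \ref{thm:main}. Let $B_{2r}\subset\Omega$. By Lemma \ref{lem:lip} and a covering argument, $|Xu|\le M$ in $B_{3r/2}$, where $M$ depends only on the data listed in the theorem. Let $\omega_\Phi$ be the modulus of continuity of $\Phi$ on a Euclidean ball that contains $K$ and $\{|\xi|\le M\}$. Given $\tau>0$, take $\rho$ from Lemma \ref{lem:persist}, and choose $0<s\le r/2$ such that
\[\int_0^{|B_s|}t^{1/Q-1}g^*(t)\,dt\le\rho .\]
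After translation and dilation, Lemma \ref{lem:persist} applies in every ball of radius $s$ with center in $B_r$.

Let $x,y\in B_r$ be Lebesgue points of $Xu$ with $d(x,y)<\rho s$. If one of $Xu(x)$, $Xu(y)$ has distance at least $\tau$ from $K$, then $|Xu(x)-Xu(y)|\le\tau$. Otherwise both lie within distance $\tau$ of $K$, where $\Phi$ vanishes. In either case
\[|\Phi(Xu(x))-\Phi(Xu(y))|\le2\omega_\Phi(\tau).\]
Since $\tau$ is arbitrary, the theorem follows. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:flat}]
We use the blow-up method of partial regularity theory, see \cite{Ev} and, for Carnot groups, \cite{CG}. The right-hand side is summed over scales as in \cite{KM}. Constants depend only on $n,p,\Lambda,\omega$.

Let $p_-=\min(p,2)$ and $p_+=\max(p,2)$, and define $\gamma\in(1,Q)$ by $1/\gamma=1-1/p_-+1/Q$. For concentric balls put
\[e(\xi,\rho)=\Big(\fint_{B_\rho}W(Xu-\xi)\dx\Big)^{\frac12},\qquad G(\rho)=\rho\Big(\fint_{B_\rho}|g|^\gamma\dx\Big)^{\frac1\gamma}.\]
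Note that $W(\lambda y)\le\max(\lambda,\lambda^{p_+})W(y)$ for $\lambda\ge0$. For $|\xi-\xi_0|\le2/\Lambda$ and $y\ne0$ we have
\begin{equation}\label{monotone}
\langle Df(\xi+y)-Df(\xi),y\rangle\ge\frac{W(y)}c,\qquad|Df(\xi+y)-Df(\xi)|\le c\,\frac{W(y)}{|y|}.
\end{equation}
For $|y|\le1/\Lambda$ this follows from the bounds on $D^2f$. For $|y|\ge1/\Lambda$, convexity bounds the first expression from below both by $\Lambda^{-2}|y|$ and by $f(\xi+y)-f(\xi)-c|y|\ge|y|^p/c-c$. The second bound then follows from $|Df(\xi)|\le c(1+|\xi|)^{p-1}$, which holds for all $\xi$ by convexity.

\medskip
\emph{Step 1. Caccioppoli inequality.}
Let $|\xi-\xi_0|\le2/\Lambda$ and $\ell(x)=\ell(0)+\langle\xi,x'\rangle$. We claim that if $G(2\rho)\le1$, then
\begin{equation}\label{cacc}
e(\xi,\rho)^2\le c\fint_{B_{2\rho}}W\Big(\frac{u-\ell}\rho\Big)\dx+c\,G(2\rho)^2 .
\end{equation}
Let $v=u-\ell$ and $\varphi=\eta^{p_+}v$, where $\eta$ is a standard cut-off function between $B_\rho$ and $B_{2\rho}$. We test the equation with $\varphi$. By \eqref{monotone} and the H\"older and Sobolev inequalities, with averages over $B_{2\rho}$,
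\[
\fint\eta^{p_+}W(Xv)\dx\le c\fint\eta^{p_+-1}\frac{W(Xv)}{|Xv|}\frac{|v|}\rho\dx+c\,G(2\rho)\Big(\fint|X\varphi|^{p_-}\dx\Big)^{\frac1{p_-}} .
\]
For $0<\tau\le1$ and $t\ge0$ we have
\[\eta^{p_+-1}\frac{W(y)}{|y|}\,t\le\tau\eta^{p_+}W(y)+\tau^{1-p_+}W(t),\]
as one sees by separating the cases $t\le\tau\eta|y|$ and $t>\tau\eta|y|$. This takes care of the first term on the right.

For the second term let $P=\fint W(X\varphi)\dx$. Separating the sets where $|X\varphi|\le1$ and $|X\varphi|>1$, we bound this term by
\[c\,G(2\rho)\big(P^{1/2}+P^{1/p_-}\big)\le\tau P+c(\tau)G(2\rho)^2 .\]
Finally, $W(X\varphi)\le c\,\eta^{p_+}W(Xv)+cW(v/\rho)$. Taking $\tau$ small gives \eqref{cacc}.

\medskip
\emph{Step 2. Decay.}
We claim that there are $\theta\in(0,1/4)$, $c_1>0$ and an integer $k\ge1$ with the following property. If $|\xi-\xi_0|\le1/\Lambda$ and $\eps:=e(\xi,\rho)+kG(\rho)\le1/k$, then there is $\xi'$ such that
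\begin{equation}\label{decay}
|\xi'-\xi|\le c_1\eps,\qquad e(\xi',\theta\rho)\le\eps/2 .
\end{equation}
We may take the ball to be $B_1$, centered at the origin. The constants $\theta$ and $c_1$ are specified below. Suppose that the claim fails for every $k$, with data $f_k,u_k,g_k,\xi_k$ and $0<\eps_k\le1/k$. The point $\xi_0$ may also depend on $k$. Put
\[v_k=\frac{u_k-\ell_k}{\eps_k},\qquad W_k(y)=\frac{W(\eps_ky)}{\eps_k^2}=|y|^2(1+\eps_k|y|)^{p-2},\]
where $\ell_k(x)=\ell_k(0)+\langle\xi_k,x'\rangle$ is chosen so that $v_k$ has mean zero in $B_1$. Then
\[\fint_{B_1}W_k(Xv_k)\dx\le1 .\]
Since $|y|^{p_-}\le c(1+W_k(y))$, a subsequence of $v_k$ converges to a function $v$, weakly in $HW^{1,p_-}(B_1)$ and almost everywhere. We may also assume that $A_k=D^2f_k(\xi_k)\to A$.

We record three properties of this sequence. First, $W_k(y)\ge|y|^2/2$ for $|y|\le1/\eps_k$, while the part of $Xv_k$ on $\{|Xv_k|>1/\eps_k\}$ tends to zero in $L^1$. Hence $\fint_{B_1}|Xv|^2\dx\le2$.

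Second, \eqref{representation} and Jensen's inequality give
\[W_k(v_k(x))\le c\int_{B_1}W_k(Xv_k(y))\,d(x,y)^{1-Q}\,dy .\]
So $W_k(v_k)$ is bounded in $L^s(B_1)$ for $1<s<Q/(Q-1)$, and is therefore uniformly integrable.

Third, \eqref{monotone} shows that for $0<\tau\le1/\Lambda$
\[|Df_k(\xi_k+y)-Df_k(\xi_k)-A_ky|\le\omega(\tau)|y|+c(\tau)W(y).\]
We insert $y=\eps_kXv_k$, divide by $\eps_k$, and let $k\to\infty$ and then $\tau\to0$. Since $g_k/\eps_k\to0$ in $L^\gamma$, it follows that $\divo(AXv)=0$ in $B_1$.

Theorem \ref{thm:known} with $p=2$ now applies to $v$. With $\ell(x)=v(0)+\langle Xv(0),x'\rangle$, it gives
\[|Xv(0)|\le c_1,\qquad|v-\ell|\le c\,\theta^{1+\alpha}\quad\text{in }B_{2\theta},\]
where $c_1,c,\alpha$ depend only on $n$ and $\Lambda$. This fixes $c_1$. Put $\xi_k'=\xi_k+\eps_kXv(0)$. For large $k$ we apply \eqref{cacc} to $u_k$ and $\ell_k+\eps_k\ell$ in $B_{2\theta}$. By Vitali's theorem,
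\[
\limsup_{k\to\infty}\frac1{\eps_k^2}\fint_{B_\theta}W(Xu_k-\xi_k')\dx\le c\fint_{B_{2\theta}}\frac{|v-\ell|^2}{\theta^2}\dx\le c_2\theta^{2\alpha},
\]
where $c_2$ depends only on $n,p,\Lambda$. If $\theta$ is chosen with $c_2\theta^{2\alpha}<1/4$, then \eqref{decay} holds for large $k$. This contradiction proves the claim.

\medskip
\emph{Step 3. Iteration.}
Let $x\in B_{r/2}$ be a Lebesgue point of $Xu$. Consider the balls with center $x$ and radii $\rho_i=\theta^ir/2$, $i\ge0$, and let $s_i=|B_{\rho_i}|$. Let $g^*$ be the rearrangement of $g$ on $B_r$. Since $L^{\gamma,1}\subset L^\gamma$ and $\gamma<Q$,
\[
\sum_{i\ge0}G(\rho_i)\le c\sum_{i\ge0}s_i^{\frac1Q-\frac1\gamma}\int_0^{s_i}s^{\frac1\gamma-1}g^*(s)\,ds\le c\,\|g\|_{L^{Q,1}(B_r)} .
\]
Starting from $\xi_0$, we obtain $\xi_{i+1}$ from $\xi_i$ by Step 2 on the ball of radius $\rho_i$. Put $d_i=e(\xi_i,\rho_i)+kG(\rho_i)$. As long as Step 2 applies,
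\[d_{i+1}\le\tfrac12d_i+kG(\rho_{i+1}),\qquad|\xi_{i+1}-\xi_i|\le c_1d_i .\]
Hence, after $N$ steps,
\[\sum_{i=0}^Nd_i\le2e(\xi_0,\rho_0)+2k\sum_{i\ge0}G(\rho_i)\le c\,\mathcal E,\qquad|\xi_N-\xi_0|\le c\,\mathcal E .\]
If $\eps_0$ is small, these bounds give $d_N\le1/k$ and $|\xi_N-\xi_0|\le1/\Lambda$. So the construction never stops, and $d_i\to0$. By Jensen's inequality, $\xi_i-\fint_{B_{\rho_i}}Xu\dx\to0$. Thus $\xi_i\to Xu(x)$, and $|Xu(x)-\xi_0|\le c_0\mathcal E$.
\end{proof}

\end{document}
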